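\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Generic identifiability of pairs of forms]{Generic identifiability of pairs of forms\\ in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two general forms in at least four variables are simultaneously identifiable only if both are quadrics. This completes the classification of generically identifiable pairs. We also show that $r$ general forms in at least four variables are never identifiable if one of the degrees is at least $Cr$, where $C$ is an absolute constant. The proofs degenerate a tangential projection of a projective bundle until it splits into linear systems of hypersurfaces.
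\end{abstract}
\maketitle

\section{Introduction}

A Waring decomposition expresses a complex form as a sum of powers of linear forms. If the shortest such expression is unique, it is a canonical form of the polynomial, which is then called identifiable. For one general form the picture is complete. Alexander and Hirschowitz \cite{AH} found the number of summands. Galuppi and Mella \cite{GM} proved that, in degree at least two, uniqueness holds only for binary forms of odd degree, ternary quintics and quaternary cubics. We study the same question for several forms that have to be decomposed by the same linear forms.

\begin{dfn}
Let $f=(f_1,\dots,f_r)$ be a vector of forms in $\C[x_0,\dots,x_n]$ of positive degrees $a_1\le\dots\le a_r$. A \emph{simultaneous decomposition} of $f$ is an expression
\[
f=\sum_{i=1}^k(\lambda_{i1}\ell_i^{a_1},\dots,\lambda_{ir}\ell_i^{a_r}),
\]
with $\ell_i$ linear and $\lambda_{ij}\in\C$. Two decompositions are equal if they have the same summands up to order. The least possible $k$ is the \emph{rank} of $f$, and $f$ is \emph{identifiable} if it has only one decomposition with that many summands.
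\end{dfn}

For pairs we write $(c,d)$ in place of $(a_1,a_2)$. Two general quadrics are identifiable in every dimension, by simultaneous diagonalization. So are a general plane conic and cubic, by a theorem of Roberts \cite{Rob}. Binary forms were settled by Ciliberto and Russo \cite{CR}: a general binary pair is identifiable exactly when $3$ divides $c+d+2$ and $d\le 2c+1$. Angelini, Galuppi, Mella and Ottaviani \cite{AGMO} treated ternary pairs with $d=c+1$. Beorchia and Galuppi \cite{BG} then proved that $(2,2)$ and $(2,3)$ are the only identifiable ternary pairs, and posed the classification of all identifiable triples $(n,c,d)$ as their guiding problem. We solve that problem.

\begin{thm}\label{thm:main}
Let $n\ge2$ and $1\le c\le d$. The general pair of forms of degrees $c$ and $d$ in $n+1$ variables is identifiable if and only if $(c,d)=(2,2)$ or $(n,c,d)=(2,2,3)$.
\end{thm}

What is new here is the case $n\ge3$. For longer vectors, the authors of \cite{AGMO} found that ternary forms of degrees $(3,3,4)$ are identifiable, and suggested that no further example exists. We do not settle this for all $r$. We prove that for $n\ge3$ the degrees of any example are bounded linearly in $r$, independently of $n$.

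\begin{thm}\label{thm:vectors}
There is an absolute constant $C$ such that, if $n\ge3$ and $a_r\ge Cr$, then the general vector of forms of degrees $a_1\le\dots\le a_r$ in $n+1$ variables is not identifiable.
\end{thm}

As in \cite{Mel,CR,AGMO,BG}, we start from the fact that identifiability makes a tangential projection birational. Mella \cite{Mel} contradicted birationality for one form of large degree by means of nodal hypersurfaces; see \cite{Fon,CM} for Segre--Veronese varieties. Section \ref{sec:first} adapts this idea. In low degree we specialize base points to a divisor, as in \cite{GM,BG}, and we use the differential Horace method of \cite{AH}. We arrange the degeneration so that the limit is a direct sum of systems of hypersurfaces, one of which has general \emph{simple} base points. Such a system can be birational only if it comes from a variety of minimal degree, and this is easy to exclude. In particular, we never need to know the generic simultaneous rank beforehand.

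Sections \ref{sec:setup} and \ref{sec:reduction} collect the tools and reduce Theorem \ref{thm:main} to three cases. These are Propositions \ref{pro:first}, \ref{pro:second} and \ref{pro:third}. Theorem \ref{thm:vectors} is proved in Section \ref{sec:vectors}.

\section{Geometric setup}\label{sec:setup}

Let $S_a$ be the space of forms of degree $a$ on $\p^n$, and set
\[
N_a=\binom{n+a}{n},\qquad M_a=\binom{n-1+a}{n-1}=N_a-N_{a-1}.
\]
We write $L_{n,a}(2^h,1^s)\subset S_a$ for the vector space of forms that are singular at $h$ general points and vanish at $s$ more. All dimensions of linear systems are vector space dimensions. A general point of an irreducible subvariety imposes one condition on any system that does not vanish on that subvariety; we use this without comment. We need three known results.

\begin{thm}[\cite{AH}]\label{thm:AH}
If $a\ge3$, then $\dim L_{n,a}(2^h)=\max\{0,N_a-(n+1)h\}$, except that the dimension is $1$ for $(n,a,h)=(2,4,5)$, $(3,4,9)$, $(4,3,7)$, $(4,4,14)$. In particular there is no exception with $(n+1)h<N_a$.
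\end{thm}

\begin{thm}\label{thm:nodes}
Let $(n+1)h<N_a$. If $n\ge3$, $a\ge4$ and $(n,a,h)\ne(3,4,8)$, then the general member of $L_{n,a}(2^h)$ has $h$ ordinary double points and is smooth elsewhere. The same holds for $n=2$ and $a\ge7$, and the general member is then irreducible.
\end{thm}

The first statement is \cite[Theorem 1.1]{Bal} or \cite[Corollary 4.5]{Mel}, combined with \cite[Theorem 1.4]{CC}. The second follows from \cite[Theorem 3.2]{AC}.

\begin{thm}[{\cite[Theorem 2]{GM}}]\label{thm:GM}
Let $n,a\ge3$. The system $L_{n,a}(2^h)$ defines a birational map $\p^n\dashrightarrow\p^n$ only for $(n,a,h)=(3,3,4)$.
\end{thm}

\begin{dfn}
A linear system on an $m$-dimensional variety is \emph{multiple} if it has dimension $m+1$ and defines a dominant map to $\p^m$ of degree at least $2$.
\end{dfn}

Equivalently, the map to $\p^m$ is a local isomorphism at two distinct points with the same image. By the inverse function theorem, a small perturbation of a multiple system is multiple.

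\begin{lem}\label{lem:simple}
Let $N_a=(n+1)(b+1)+\eps$ with $b\ge0$. Then $L_{n,a}(2^b,1^\eps)$ is multiple in each of the following cases:
\begin{enumerate}
\item $n\ge3$, $a\ge3$ and $\eps\ge4$;
\item $n\ge3$, $a\ge4$, $(n,a)\ne(3,4)$ and $\eps\ge2$;
\item $n=2$, $a\ge7$ and $\eps\ge2$.
\end{enumerate}
\end{lem}
\begin{proof}
By Theorem \ref{thm:AH}, a general double point imposes $n+1$ conditions on $L_{n,a}(2^b)$. So this system defines a generically finite map $\varphi$ onto a nondegenerate variety $Z\subset\p^{n+\eps}$. We must project $Z$ from $\eps$ general points of $Z$. By the general position theorem, $\eps+1$ general points of $Z$ span a general $\p^\eps$, and this space meets $Z$ in $\deg Z$ points in linearly general position. Hence our map is dominant of degree $(\deg Z-\eps)\deg\varphi$.

Suppose that this number is $1$. Then $\varphi$ is birational and $Z$ has minimal degree. Since $\eps\ge2$, either $Z$ is a possibly singular rational normal scroll, or $\eps=3$ and $Z$ is the Veronese surface or a cone over it \cite{EH}. If $n=2$, the hyperplane sections of $Z$ are rational. But by Theorem \ref{thm:nodes} they have genus $\binom{a-1}2-b$, which is positive because $b<N_a/3$ and $a\ge7$.

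Let $n\ge3$ and let $x\in\p^n$ be general. The hyperplanes tangent to $Z$ at $\varphi(x)$ form the system $V=L_{n,a}(2^{b+1})$, of dimension $\eps\ge2$. If $Z$ is a cone over the Veronese surface, all members of $V$ are singular along a curve. If $Z$ is a scroll, the ruling through $\varphi(x)$ gives a fixed component of $V$ through $x$. In both cases the members of $V$ have non-isolated singularities. For $a\ge4$ this contradicts Theorem \ref{thm:nodes}, whose exception corresponds to $(n,a,\eps)=(3,4,3)$.

If $a=3$, then $\eps\ge4$, so $Z$ is a scroll. The fixed divisor of $V$ has degree $1$ or $2$. By symmetry, it has the same positive multiplicity at all the $b+1$ general points. It follows that these points lie in a hyperplane: in the fixed divisor if it has degree $1$, in one containing its vertex if it is a quadric singular at the points, and in the residual hyperplane otherwise. We may therefore take them to be coordinate points in $\{x_n=0\}$. Then $V$ contains the coprime cubics $x_n^3$ and $x_0x_1x_2$, a contradiction.
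\end{proof}

A form has a \emph{flat double point} at a point of a hyperplane $\Pi$ if its restriction to $\Pi$ is singular there. This amounts to $n$ conditions. In the next lemma, the case $\sigma>0$ is needed only in Section \ref{sec:vectors}.

\begin{lem}\label{lem:hyperplane}
Let $a\ge3$, let $V\subset S_a$ have codimension $\sigma$, and let $\Pi$ be a general hyperplane. Impose on $V$ the following general conditions: $\alpha$ double and $s$ simple points of $\p^n$, and $q$ flat double and $h$ simple points of $\Pi$. Assume that
\[
\sigma+(n+1)\alpha+s+nq+h=N_a-1,\quad q\le n,\quad h\ge q+n\sigma,\quad L_{n,a-1}(2^\alpha,1^s)=0.
\]
Then the resulting space is spanned by one form, and this form does not vanish on $\Pi$.
\end{lem}
\begin{proof}
The hypotheses give $(n+1)(\alpha+q+\sigma)<N_a$. By Theorem \ref{thm:AH}, the subspaces $W_i\subset S_a^*$ defined by $\alpha+q+\sigma$ general double points form a direct sum. The intersection of this sum with $V^\perp$ has dimension at most $\sigma$, so it projects injectively to the sum of some $\sigma$ of the $W_i$. Thus $V^\perp$ meets the sum of the remaining ones trivially. In other words, $\alpha+q$ general double points impose independent conditions on $V$.

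Since $q\le n$, the supports of our double and flat double points are general in $\p^n$, so their conditions are independent on $V$. After adding the $s$ simple points we have a space of dimension $h+1$. It restricts injectively to $\Pi$ by the last hypothesis, and the $h$ points of $\Pi$ leave one form.
\end{proof}

\section{Problem reduction}\label{sec:reduction}

From now on $n\ge3$, $r\ge2$ and $d=a_r$. The vectors of rank one are parametrized by
\[
X=\p(\mathcal O_{\p^n}(a_1)\oplus\dots\oplus\mathcal O_{\p^n}(a_r))
\]
in its tautological embedding, and $\dim X=n+r-1$. We work over an affine chart of $\p^n$ containing all the points that we choose. A point of $X$ is then a pair $(p,\lambda)\in\C^n\times\p^{r-1}$, and we call $\lambda$ its \emph{direction}. The coordinate directions are $\e_1,\dots,\e_r$. A hyperplane section has equation $\sum_j\lambda_jG_j(p)=0$ with $G_j\in S_{a_j}$. It is singular at $(p,\lambda)$ if and only if
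\begin{equation}\label{eq:sing}
G_1(p)=\dots=G_r(p)=0\quad\text{and}\quad\sum_j\lambda_j\,\mathrm dG_j(p)=0.
\end{equation}
For a finite set $\Sigma\subset X$, let $L(\Sigma)$ be the space of vectors $(G_1,\dots,G_r)$ satisfying \eqref{eq:sing} at every point of $\Sigma$.

\begin{lem}\label{lem:reduction}
Assume that the general vector is identifiable, of rank $k$. Then
\begin{equation}\label{eq:perfect}
N_{a_1}+\dots+N_{a_r}=k(n+r),\qquad k\le N_{a_1},\qquad N_d\le(n+1)N_{a_1}.
\end{equation}
For a general set $\Sigma$ of $k-1$ points, $L(\Sigma)$ defines a birational map $X\dashrightarrow\p^{n+r-1}$. There is no set $\Sigma$ of $k-1$ points for which $L(\Sigma)$ is multiple.
\end{lem}
\begin{proof}
The addition map on $k$ copies of the cone over $X$ is dominant and generically finite. This gives the equality. If $k>N_{a_1}$, the powers $\ell_i^{a_1}$ are dependent and their coefficients are not unique. Hence $k\le N_{a_1}$, and the equality gives $N_d\le(n+1)k$.

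The $k$-secant map of $X$ is birational. By \cite[Theorem 5.2]{AGMO}, when this map is dominant and generically finite, so is the projection of $X$ from a general tangent space of its $(k-1)$-secant variety, and the degree of the projection is at most that of the secant map. By Terracini's lemma, the projection is given by $L(\Sigma)$ with $\Sigma$ general.

Finally, $\dim L(\Sigma)\ge n+r$ for every set of $k-1$ points. So these spaces form a vector bundle near a set for which equality holds. If one of them were multiple, all the nearby ones would be.
\end{proof}

We may therefore assume \eqref{eq:perfect}. We set $u_j=N_{a_j}-k\ge0$, so that $\sum_ju_j=nk$. At a point with direction $\e_j$, condition \eqref{eq:sing} says that $G_j$ is singular and that the other forms vanish. If all the directions are of this kind, then $L(\Sigma)$ is a direct sum of systems on $\p^n$. This already settles many cases.

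\begin{pro}\label{pro:divisible}
Assume that $a_1\ge2$, that $a_j\ge3$ whenever $u_j>0$, and that $n$ divides every $u_j$. Then the general vector is not identifiable.
\end{pro}
\begin{proof}
Put $\alpha_j=u_j/n$, so that $\sum\alpha_j=k$. Let $i$ be the first index with $\alpha_i>0$. Take $k-1$ general points of $\p^n$. Give direction $\e_i$ to $\alpha_i-1$ of them, and direction $\e_j$ to $\alpha_j$ of them for each $j\ne i$. By Theorem \ref{thm:AH}, $L(\Sigma)=\bigoplus U_j$, where $\dim U_j=1$ for $j\ne i$ and
\[
U_i=L_{n,a_i}(2^{\alpha_i-1},1^{k-\alpha_i})
\]
has dimension $n+1$. The maps defined by $L(\Sigma)$ and $U_i$ have the same degree, so it suffices to show that $U_i$ is multiple.

We have $k\ge8$, because either $k=N_2$ or $k\ge2N_3/(n+2)$. If $i<r$, then $\alpha_i\le\alpha_r$, so $k-\alpha_i\ge k/2\ge4$ and Lemma \ref{lem:simple} applies. If $i=r$, then $k=N_{a_1}\ge N_2$, which rules out the exceptions of Theorems \ref{thm:AH} and \ref{thm:GM}. The first theorem gives $L_{n,d}(2^k)=0$, so the map of $U_r=L_{n,d}(2^{k-1})$ is dominant. By the second it is not birational.
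\end{proof}

For pairs we write $u=u_1=N_c-k$. Note that $n$ divides $u_2$ if it divides $u$.

\begin{pro}\label{pro:low}
If $c\le2$ and $(c,d)\ne(2,2)$, the general pair is not identifiable.
\end{pro}
\begin{proof}
If $c=1$, then \eqref{eq:perfect} gives $d\le2$. But $n+2$ divides neither $2N_1$ nor $N_1+N_2$.

If $c=2$ and $d\ge4$, then \eqref{eq:perfect} gives $d=4$ and $n\in\{3,5\}$. For $n=3$ we get $k=9$, while a general quaternary quartic has rank $10$ by \cite{AH}. For $n=5$ we get $u=0$, and Proposition \ref{pro:divisible} applies.

If $(c,d)=(2,3)$, put $w=\lambda_1/\lambda_2$. The hyperplane sections $wG_1+G_2$ of $X$ are the cubics of $\p^{n+1}$ that are singular at one fixed point. For general $\Sigma$ we thus have $L(\Sigma)=L_{n+1,3}(2^k)$. Since $n+1\ge4$, Theorem \ref{thm:GM} shows that this system is not birational.
\end{proof}

\begin{rmk}\label{rmk:cases}
To prove Theorem \ref{thm:main}, we may now assume \eqref{eq:perfect}, $c\ge3$ and $n\nmid u$. In particular $u>0$. In low degree these assumptions have the following consequences.
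\begin{itemize}
\item For $(3,3)$ we have $k=(n+1)(n+3)/3$ and $u=nk/2$. So $k$ is odd and $n\equiv0,2\pmod 6$.
\item For $(3,4)$ we have $u=n(n+1)(n+3)/8$. So $8\mid n$.
\item For $(4,4)$ we have $k=(n+1)(n+3)(n+4)/12$ and $u=nk/2$. So $k$ is odd and $8\mid n$.
\item For $(3,5)$ we have $u=n(n+1)(n+3)(11-n)/120$. So $n\ge5$ forces $n=5$.
\end{itemize}
Three cases remain. In the first, $d>n$ or $(n,c,d)=(5,3,5)$. In the second, $4\le d\le n$ and $(c,d)\ne(3,5)$; here $n\ge5$. In the third, $c=d=3$.
\end{rmk}

\section{The first case}\label{sec:first}

In this section we use coordinate directions even though $n\nmid u$. We do not know whether the resulting map is dominant, so we look at its fibres instead of its degree. Write $u=n\alpha+m$ with $0<m<n$, and put $\beta=k-1-\alpha$. Since $u\le nk/2$, we have $\beta\ge0$.

\begin{lem}\label{lem:uniruled}
Let $V=L_{n,c}(2^\alpha)$ and $1\le j\le m$, or let $V=L_{n,d}(2^\beta)$ and $1\le j\le n-m$. Suppose that $j$ general members of $V$ cut out an integral variety $Y$ of codimension $j$. If the general pair is identifiable, then $Y$ is uniruled.
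\end{lem}
\begin{proof}
Give direction $\e_1$ to $\alpha$ general points and direction $\e_2$ to $\beta$ general points. Then
\[
L(\Sigma)=U_1\oplus U_2,\qquad U_1=L_{n,c}(2^\alpha,1^\beta),\qquad U_2=L_{n,d}(2^\beta,1^\alpha).
\]
By Theorem \ref{thm:AH}, the summands have dimensions $m+1$ and $n-m+1$, so $\dim L(\Sigma)=n+2$. The two alternatives have the same proof, and we treat the first.

Let $P_1,\dots,P_j$ be the equations of $Y$. They span the forms of $V$ that vanish on $Y$. As $\beta\le\dim V-j$, a set of $\beta$ general points of $Y$ imposes independent conditions on $V$. Consider the irreducible variety parametrizing $\beta$ points that impose independent conditions on $V$, together with $j$ forms of $V$ through them. We have shown that it dominates $V^j$. So we may assume that the $\beta$ points are general and that the $P_i$ are general in $U_1$. Since $j<\dim U_1$, the variety $Y$ is not in the base locus of $U_1$. By Bertini's theorem, a fixed nonzero $H\in U_2$ does not vanish on $Y$.

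The members $\lambda_1P_1,\dots,\lambda_1P_j,\lambda_2H$ of $L(\Sigma)$ therefore cut out $Y\times\{\e_1\}$ transversally at its general point, and this point is not a base point. Deform $\Sigma$ and these $j+1$ members to general ones along a smooth curve. By Lemma \ref{lem:reduction}, the general zero locus is, outside the base locus, the preimage of a general linear space under a birational map. Its closure is a rational variety. By transversality, $Y\times\{\e_1\}$ is a component of the flat limit of these closures. Every component of a limit of uniruled varieties is uniruled \cite[Section IV.1]{Kol}.
\end{proof}

\begin{pro}\label{pro:first}
If $d>n$ or $(n,c,d)=(5,3,5)$, the general pair is not identifiable.
\end{pro}
\begin{proof}
Let $Y$ be a complete intersection of $j$ forms of degree $a$ with finitely many singular points. Suppose that at each of them the forms are singular and their quadratic parts define a smooth complete intersection in $\p^{n-1}$. Blowing up these points resolves $Y$. The canonical class of the resolution is
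\[
(ja-n-1)H+(n-1-2j)E,
\]
where $H$ is the hyperplane class and $E$ is the exceptional divisor. If both coefficients are nonnegative, then $Y$ is normal and connected, hence integral, and it is not uniruled. It suffices to find such a $Y$ in Lemma \ref{lem:uniruled}.

If $d>n$, take $V=L_{n,d}(2^\beta)$ and $j=1$, and apply Theorem \ref{thm:nodes}. The exception does not occur: for $(n,d)=(3,4)$ we have $\beta=7$ if $c=3$, and $\beta=6$ if $c=4$.

If $(n,c,d)=(5,3,5)$, then $u=12$ and $\alpha=m=2$. Take $V=L_{5,3}(2^2)$ and $j=2$. The members of $V$ are the cubics $x_0x_1\ell+x_0Q+x_1Q'+K$, where $\ell,Q,Q',K$ are arbitrary forms of the appropriate degrees in $x_2,\dots,x_5$. By Bertini's theorem, $Y$ is smooth off the line joining the two assigned points. It is also smooth at the other points of this line, because the two linear forms $\ell$ are independent. At each assigned point the quadratic parts are two general quadrics of $\p^4$ through one point, and their intersection is smooth. Both coefficients above are zero.
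\end{proof}

\section{The second case}\label{sec:second}

We now remove the remainder of $u$ modulo $n$ by sending points to a hyperplane. We describe the degeneration for any $r$, since it is used again in Section \ref{sec:vectors}.

Choose affine coordinates $(z,y)\in\C^{n-1}\times\C$ and let $\Pi=\{y=0\}$. For $t\ne0$ there is a unique way to write
\begin{equation}\label{eq:rescale}
G_j=F_j\quad(j<r),\qquad G_r=t^3T(z)+yF_r(z,y).
\end{equation}
Here $T$ is a form of degree $d$ on $\Pi$. The form $F_j$ has degree $c_j$, where $c_j=a_j$ for $j<r$ and $c_r=d-1$. Let $\Sigma_t\subset X$ be a set of $k-1$ points depending on $t$. By a \emph{limit} we mean the limit, along a sequence $t\to0$, of tuples $(F_1,\dots,F_r,T)$ that represent elements of $L(\Sigma_t)$.

\begin{lem}\label{lem:limit}
Suppose that all limits lie in $\langle\bar F_1\rangle\oplus\dots\oplus\langle\bar F_r\rangle\oplus U$, where no $\bar F_j$ vanishes on $\Pi$ and $U$ is a multiple system on $\Pi$. Then $L(\Sigma_t)$ is multiple for small $t\ne0$.
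\end{lem}
\begin{proof}
The direct sum has dimension $n+r$, and $\dim L(\Sigma_t)\ge n+r$. By compactness of Grassmannians, equality holds for small $t$, and $L(\Sigma_t)$ converges to the direct sum in the coordinates \eqref{eq:rescale}. On $X$ use the coordinates $(z,w,\mu)$ given by $y=t^3w$ and $\lambda=(t^3\mu_1,\dots,t^3\mu_{r-1},1)$. After division by $t^3$, a hyperplane section reads
\[
T(z)+wF_r(z,t^3w)+\sum_{j<r}\mu_jF_j(z,t^3w).
\]
Hence the map of $L(\Sigma_t)$ is a small perturbation of
\[
(z,w,\mu)\mapsto[T_1(z):\dots:T_n(z):w\bar F_r(z,0):\mu_1\bar F_1(z,0):\dots:\mu_{r-1}\bar F_{r-1}(z,0)],
\]
where $T_1,\dots,T_n$ is a basis of $U$. This map has the same degree as the map of $U$.
\end{proof}

We use the following types of points. In every row, all the forms $F_i$ of a limit vanish at the limiting point of $\p^n$. The last column lists the additional conditions that a limit satisfies there.
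\[
\begin{array}{l|l|l}
\text{type}&\text{point of }X&\text{additional conditions}\\ \hline
\mathrm O_j&(p,\e_j),\ p\notin\Pi&F_j\text{ is singular}\\
\mathrm I&((z,0),\e_r)&T\text{ is singular}\\
\mathrm{II}_j,\ j<r&((z,0),\e_r+t\e_j)&T\text{ vanishes, }F_j\text{ has a flat double point}\\
\mathrm{II}_r&((z,t^2),\e_r)&T\text{ vanishes, }F_r\text{ has a flat double point}
\end{array}
\]
The first two rows are immediate from \eqref{eq:sing}. In the third, \eqref{eq:sing} gives
\[
T=0,\qquad \mathrm d_zF_j+t^2\mathrm d_zT=0,\qquad F_r+t\,\partial_yF_j=0.
\]
The fourth is the differential Horace specialization. At $(z,t^2)$ we have
\begin{equation}\label{eq:horace}
tT+F_r=0,\qquad F_r+t^2\partial_yF_r=0,\qquad t\,\mathrm d_zT+\mathrm d_zF_r=0,
\end{equation}
and the first two equations give $T=t\,\partial_yF_r$. In both rows the stated conditions follow by letting $t\to0$.

To distribute the points among these types we need some arithmetic.

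\begin{lem}\label{lem:arithmetic}
In the second case of Remark \ref{rmk:cases}, both $a=c$ and $a=d-1$ satisfy
\[
N_a-k\ge(n-1)^2\qquad\text{and}\qquad nM_a-M_d\ge(n-1)n(n+2).
\]
\end{lem}
\begin{proof}
It is enough to treat the smaller value of $a$. If $d\le c+1$, this is $d-1$. From $k\le2N_d/(n+2)$ and $d\ge4$ we get
\[
N_{d-1}-k\ge\frac{n(d-2)}{d(n+2)}N_{d-1}\ge\frac{n(n+1)(n+3)}{12}\ge(n-1)^2.
\]
Moreover $nM_{d-1}-M_d=(n-1)\frac{d-1}dM_{d-1}$. For $d=4$ this equals $(n-1)n(n+1)(n+2)/8$, which suffices because $n\ge8$. For $d\ge5$ it is at least $(n-1)n(n+1)(n+2)(n+3)/30$, which suffices because $n\ge5$.

Now let $\delta=d-c\ge2$, so that $a=c$. Define
\[
D(x)=(x+1)\binom{x+c}c-\binom{x+d}d,\qquad Q(x)=\frac{D(x)}{x(x+1)(x+3)}.
\]
Since $D(n)=(n+2)u$ and $D(n-1)=nM_c-M_d$, it suffices to prove $Q(x)\ge1$ for $x=n-1$ and $x=n$. We have $Q=E\psi$, where
\[
E(x)=\frac{\binom{x+c}{c}}{(x+1)(x+3)},\qquad \psi(x)=1-\frac{\rho(x)-1}x,\qquad\rho(x)=\prod_{i=c+1}^d\Big(1+\frac xi\Big).
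\]
For $x>0$, the polynomial $E$ is a product of positive increasing linear factors, and the polynomial $\psi$ is decreasing and concave. So $Q$ is log-concave on any interval where $\psi>0$, and its minimum there is at an endpoint. Since $u>0$, we have $\psi>0$ on $[d-1,n]$. In particular $2^\delta\le\rho(d)<d+1$, so $2^\delta\le d$.

\emph{Assume $\delta=2$.} Then $c\ge4$ and
\[
Q(x)=\frac{(x+2)\cdot(x+4)\cdots(x+c)}{5\cdot6\cdots(c+2)}\cdot\frac{c^2+c-1-x}{24}.
\]
The first fraction has $c-2$ factors above and below, and the relevant interval is $[c+1,c^2+c-2]$. For $c\ge5$, the value at the left endpoint is at least $\frac85\cdot\frac{23}{24}$. At the right endpoint each upper factor is at least $3(c+2)$, so the value is at least $\frac{27}{24}$. For $c=4$ we cannot have $n=18$, because $20$ does not divide $D(18)=4389$. It remains to note that $Q(5)=\frac{882}{720}$ and $Q(17)=\frac{798}{720}$.

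\emph{Assume $\delta=3$ and $c\le9$.} Then $d\ge8$, and $(5,8)$ is impossible because $D(8)<0$. In the remaining four cases, let $x_1$ be the largest integer with $D(x_1)>0$. The table shows that $Q\ge1$ at both ends of $[d-1,x_1]$.
\[
\begin{array}{c|cccc}
(c,d)&(6,9)&(7,10)&(8,11)&(9,12)\\ \hline
D(d-1)&2717&22022&128622&663442\\
x_1&9&12&15&18\\
D(x_1)&1430&8398&118864&2556450
\end{array}
\]

\emph{In all other cases} put $P=d!/c!$. The polynomial $P\psi$ has integer coefficients, so $\psi(n-1)\ge\psi(n)\ge1/P$. It is thus enough to prove $E(d-1)\ge P$, that is,
\begin{equation}\label{eq:binomial}
\binom{c+d-1}{c}\ge d(d+2)P.
\end{equation}
For $\delta=3$ and $\delta=4$, the first pairs to consider are $(10,13)$ and $(12,16)$. There \eqref{eq:binomial} reads $646646\ge334620$ and $17383860\ge12579840$. Raising $c$ and $d$ by one at least doubles the left side, and multiplies the right side by $\frac{(d+1)^2(d+3)}{d(d+2)(c+1)}<2$. Finally let $\delta\ge5$, so that $d\ge32$, and put $l=\log_2d\ge\delta$. The left side is at least $\binom{2c}c\ge3^c\ge2^{3(d-l)/2}$. The right side is at most $d^{\delta+2}\le2^{l(l+2)}$. We conclude because $3d\ge2l^2+7l$ for $d\ge32$.
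\end{proof}

\begin{pro}\label{pro:second}
In the second case of Remark \ref{rmk:cases}, the general pair is not identifiable.
\end{pro}
\begin{proof}
Here $(c_1,c_2)=(c,d-1)$. By the first inequality of Lemma \ref{lem:arithmetic}, we can write
\[
N_{c_j}-k=(n-1)q_j+n\alpha_j,\qquad1\le q_j\le n,\quad\alpha_j\ge0.
\]
Put $b=k-1-\alpha_1-\alpha_2-q_1-q_2$. From $N_c+N_d=(n+2)k$ we obtain
\[
M_d=n(b+1)+q_1+q_2.
\]
Since $M_d\ge M_4\ge n(n+3)$, we have $b\ge n$. Let $\Sigma_t$ consist of $b$ points of type I and, for $j=1,2$, of $\alpha_j$ points of type $\mathrm O_j$ and $q_j$ points of type $\mathrm{II}_j$, all general.

In a limit, $T$ belongs to $L_{n-1,d}(2^b,1^{q_1+q_2})$. This system is multiple by Lemma \ref{lem:simple}.

Let $\{i,j\}=\{1,2\}$. The form $F_j$ satisfies the conditions of Lemma \ref{lem:hyperplane} with $\sigma=0$, $\alpha=\alpha_j$, $s=\alpha_i$, $q=q_j$ and $h=b+q_i$. Their number is $N_{c_j}-1$, and $h\ge q$. It remains to check that $L_{n,c_j-1}(2^{\alpha_j},1^{\alpha_i})=0$. The second inequality of Lemma \ref{lem:arithmetic} gives
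\[
(n+1)\alpha_j+\alpha_i-N_{c_j-1}=M_{c_j}-(b+1)-nq_j-q_i\ge M_{c_j}-\frac{M_d}n-(n^2+n-2)\ge0.
\]
If $c_j\ge4$, Theorem \ref{thm:AH} gives the vanishing, because $n\ge5$.

If $c_j=3$, then $(c,d)$ is $(3,4)$ or $(4,4)$, and $8\mid n$. For $(3,4)$ we have $\alpha_1=\alpha_2\ge n$. Indeed, this number is $8$ for $n=8$, and it is at least $(n+1)(n+3)/8-(n-1)\ge n$ for $n\ge16$. No quadric is singular at $n$ general points and passes through one more. For $(4,4)$ we have $j=2$, $q_1=n/2$ and $\alpha_1=(k-n+1)/2$. Since $k\ge(n+1)(n+3)$, we get $\alpha_1\ge N_2$, and the simple points alone give the vanishing.

By Lemmas \ref{lem:hyperplane} and \ref{lem:limit}, the system $L(\Sigma_t)$ is multiple for small $t$. We conclude by Lemma \ref{lem:reduction}.
\end{proof}

\section{The third case}

For two cubics, the form $F_2$ above would be a quadric with several double points, and these impose dependent conditions. We therefore split both cubics along $\Pi$ and keep the directions general.

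\begin{pro}\label{pro:third}
The general pair of cubics is not identifiable.
\end{pro}
\begin{proof}
By Remark \ref{rmk:cases}, we have $n\equiv0,2\pmod6$, so $n\ge6$. Write $M_3=(n+1)s+\eta$, where
\[
(s,\eta)=\Big(\frac{n(n+2)}6,\,0\Big)\ \text{ if }n\equiv0,\qquad(s,\eta)=\Big(\frac{n^2+2n-2}6,\,\frac{n+1}3\Big)\ \text{ if }n\equiv2.
\]
Note that $s>n$. Put $G_j=t^3T_j(z)+yR_j(z,y)$ for $j=1,2$. We view $T=(T_1,T_2)$ as a section on $\Pi\times\p^1$ and $R=(R_1,R_2)$ as a section on $\p^n\times\p^1$. Computing as in \eqref{eq:horace}, we find the following conditions on a limit.
\begin{itemize}
\item[(O)] At $(p,\lambda)$ with $p\notin\Pi$, the section $R$ is singular.
\item[(I)] At $((z,0),\lambda)$, the section $T$ is singular and $\lambda\cdot R(z,0)=0$.
\item[(II)] For the point $((z,t^2),\lambda)$, we get $\lambda\cdot T(z)=0$, and the restriction of $R$ to $\Pi\times\p^1$ is singular at $(z,\lambda)$.
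\end{itemize}
Take $2s-1$ general points of type I. If $n\equiv0$, add $(2n+3)/3$ general points of type O. If $n\equiv2$, add $2\eta-3$ general points of type II and four points of type O, general except that three of them have direction $\e_2$. In both cases there are $k-1$ points. In the latter case $G_2$ is singular at the vertices of a triangle, so it contains the sides. Hence $T_2$ also vanishes at the three collinear points where the sides meet $\Pi$.

\emph{The conditions on $R$.} The limiting points of types O and II are linearly independent in $\p^n$. Take them as coordinate points $p_i$, with directions $\lambda^{(i)}$, and let $R_{il}\in\C^2$ be the coefficient of $x_ix_l$ in $R$. A singularity at $(p_i,\lambda^{(i)})$ means that $R_{ii}=0$ and that $\lambda^{(i)}\cdot R_{il}=0$ for $l\ne i$. These conditions are independent, except for one repetition for each pair of equal directions. A point of type II imposes only $n+1$ of its $n+2$ conditions. So types O and II leave a space of dimension
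\[
(n+2)\Big(n+1-\frac{2n+3}3\Big)\quad\text{or}\quad(n+1)(n+2)-\big(4(n+2)-3\big)-(2\eta-3)(n+1),
\]
respectively. Both numbers equal $2s$. Suppose that $R=(y\ell_1,y\ell_2)$ lies in this space. Each point of type O forces $\lambda_1\ell_1+\lambda_2\ell_2=0$, and two different directions occur, so $R=0$. Thus the space restricts injectively to $\Pi\times\p^1$. The points of type I leave one section $\bar R$, which does not vanish on $\Pi\times\p^1$.

\emph{The conditions on $T$.} They define a system $U$ on $\Pi\times\p^1$ of dimension at least $n+1$. To see that $U$ is multiple, it suffices to check it for a special choice of the directions. Give direction $\e_1$ to $s-1$ points of type I and $\eta$ points of type II, and give direction $\e_2$ to the others. This is possible because $\eta\ge3$ when $n\equiv2$. Then
\[
U=L_{n-1,3}(2^{s-1},1^{s+\eta})\oplus U_2,
\]
and the first summand is multiple by Lemma \ref{lem:simple}. The second is obtained by imposing $s+\eta-1$ simple points on $V=L_{n-1,3}(2^s)$, which has dimension $s+\eta$. These points are general, except that three lie on a general line when $n\equiv2$. If those three imposed dependent conditions, the map of $V$ would send a general line into a line. Its image would then be linear, against $\dim V>n$. Hence $\dim U_2=1$ and $U$ is multiple.

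As in Lemma \ref{lem:limit}, the space $L(\Sigma_t)$ converges to $U\oplus\langle\bar R\rangle$. With $y=t^3w$, its map is a small perturbation of the map given by $U$ and $w\,\lambda\cdot\bar R(z,0)$. The latter has the same degree as the map of $U$. So $L(\Sigma_t)$ is multiple, and Lemma \ref{lem:reduction} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The listed cases are classically identifiable, and the case $n=2$ is the main theorem of \cite{BG}. For $n\ge3$, combine Remark \ref{rmk:cases} with Propositions \ref{pro:first}, \ref{pro:second} and \ref{pro:third}.
\end{proof}

\section{Longer vectors}\label{sec:vectors}

For $r>2$ we have no analogue of Lemma \ref{lem:arithmetic}, and $u_j$ may be too small to allow any flat double point. We use points on a conic to move conditions, one at a time, from $G_r$ to $G_j$.

\begin{proof}[Proof of Theorem \ref{thm:vectors}]
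The case $r=1$ is in \cite{GM}. Let $r\ge2$, assume \eqref{eq:perfect}, and keep the notation \eqref{eq:rescale}.

\emph{Estimates.} For $d\ge8$ we have $M_d\ge8^{-8}n^6d^2$. To see this, use $M_d\ge d^2/2$ if $n\le8$, and $M_d\ge\binom{n+d-1}8$ otherwise. For large $C$ we therefore have
\begin{equation}\label{eq:large}
M_d\ge100\,n^6rd.
\end{equation}
Write $\rho(x)=\prod_{i=a_1+1}^d(1+x/i)=1+xg(x)$, where $g(x)=\theta_1+\theta_2x+\cdots$. By \eqref{eq:perfect}, $g(n)\le1$. So $\log\frac{d+1}{a_1+1}\le\theta_1\le1$, and $a_1$ is large when $C$ is. From $\theta_1+3\theta_2\le1$ and $2\theta_2\ge\theta_1(\theta_1-\frac14)$ we get $\theta_1<\frac23$. Since $\exp(2/3)<2$, we may assume $d<2a_1$. Furthermore,
\[
g(n-1)\le\theta_1+\Big(1-\frac1n\Big)(1-\theta_1)\le1-\frac1{3n}.
\]
Hence $M_d/M_{a_1}=\rho(n-1)\le n-\frac29$. The same bound holds for $M_d/M_{d-1}=1+\frac{n-1}d$, so
\begin{equation}\label{eq:room}
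M_{c_j}-\frac{M_d}n\ge\frac{2M_d}{9n^2}\qquad\text{for all }j.
\end{equation}
Finally, $k\le rN_d/(n+r)$ and $d\ge2r$ give
\begin{equation}\label{eq:residual}
N_{d-1}-k\ge\frac{d-r}{n+r}M_d\ge\frac{M_d}{n+1}.
\end{equation}

\emph{Conics.} Fix $j<r$ and take $d+1$ points off $\Pi$ on a general smooth conic $\Gamma\subset\p^n$. Give direction $\e_r$ to $d$ of them and direction $\e_r+t\e_j$ to the last one. We call this a conic of type $j$. The form $G_r$ has at least $2d+1$ zeros on $\Gamma$, counted with multiplicity, so it vanishes on $\Gamma$. By \eqref{eq:sing}, the derivative of $G_j$ along $\Gamma$ then vanishes at the last point. So a limit satisfies the following conditions.
\begin{itemize}
\item The form $T$ vanishes at the two points of $\Gamma\cap\Pi$.
\item For $i<r$, the form $F_i$ vanishes on a divisor of $\Gamma$ of degree $d+1$, or $d+2$ if $i=j$. These conditions are independent, because $d<2a_1$.
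\item The form $F_r$ vanishes on $\Gamma$ and is singular at the $d+1$ points. These are
\[
(2d-1)+(n-1)(d+1)=(n+1)(d+1)-3
\]
independent conditions. Indeed, $\Gamma$ is cut out by $n-2$ linear forms and a quadric, and forms of degree $d-3$ take arbitrary values at the points.
\end{itemize}

Write $u_j=n\alpha_j+\gamma_j$ with $0\le\gamma_j<n$ for $j<r$, and put $\gamma=\sum\gamma_j<rn$. By Proposition \ref{pro:divisible}, we may assume $\gamma\ge1$. Take $\gamma_j$ general conics of type $j$ for each $j<r$. Each conic imposes at most $2nd$ conditions on a given $F_i$, so together they impose $\sigma_i\le2rn^2d$ conditions.

We claim that these are independent. Let $A,B\subset S_a^*$ be subspaces, and let $\pi_A,\pi_B$ be the orthogonal projections for a $U(n+1)$-invariant Hermitian product. By Schur's lemma, the average of $\operatorname{tr}(\pi_{\tau A}\pi_B)$ over $\tau\in U(n+1)$ is $\dim A\dim B/N_a$. This trace is at least $\dim(\tau A\cap B)$. So a general translate of $A$ meets $B$ trivially if $\dim A\dim B<N_a$. By \eqref{eq:large},
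\[
N_{c_i}\ge\frac{N_d}{n+1}\ge\frac{dM_d}{2n^2}>2nd\cdot2rn^2d.
\]
The claim follows by adding the conics one at a time.

\emph{The degeneration.} By \eqref{eq:large} and \eqref{eq:residual}, we can write
\[
N_{d-1}-k=\gamma\big(n(d+1)-3\big)+(n-1)q+n\alpha_r,\qquad1\le q\le n,\quad\alpha_r\ge0.
\]
Put $b=k-1-\gamma(d+1)-q-\sum_{j\le r}\alpha_j$. Then \eqref{eq:perfect} gives
\[
M_d=n(b+1)+q+2\gamma,
\]
and \eqref{eq:large} gives $b\ge n+n\sigma_j$ for all $j$. To the conics we add $b$ points of type I, $q$ points of type $\mathrm{II}_r$ and, for each $j\le r$, $\alpha_j$ points of type $\mathrm O_j$, all general. We obtain a set $\Sigma_t$ of $k-1$ points.

In a limit, $T$ belongs to $L_{n-1,d}(2^b,1^{q+2\gamma})$. This system is multiple by Lemma \ref{lem:simple}. Each $F_j$ is subject to $N_{c_j}-1$ conditions, of the kind considered in Lemma \ref{lem:hyperplane}, with $V$ defined by the conics. Let $s_j=\sum_{i\ne j}\alpha_i$. By \eqref{eq:large} and \eqref{eq:room},
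\[
(n+1)\alpha_j+s_j-N_{c_j-1}\ge M_{c_j}-\frac{M_d}n-\sigma_j-n^2\ge0.
\]
So $L_{n,c_j-1}(2^{\alpha_j},1^{s_j})=0$ by Theorem \ref{thm:AH}. Lemmas \ref{lem:hyperplane} and \ref{lem:limit} show that $L(\Sigma_t)$ is multiple for small $t$. By Lemma \ref{lem:reduction}, the general vector is not identifiable.
\end{proof}

\begin{thebibliography}{AGMO18}

\bibitem[AC81]{AC} E.~Arbarello and M.~Cornalba. Footnotes to a paper of Beniamino Segre. \emph{Math. Ann.}, 256:341--362, 1981.

\bibitem[AGMO18]{AGMO} E.~Angelini, F.~Galuppi, M.~Mella, and G.~Ottaviani. On the number of Waring decompositions for a generic polynomial vector. \emph{J. Pure Appl. Algebra}, 222:950--965, 2018.

\bibitem[AH95]{AH} J.~Alexander and A.~Hirschowitz. Polynomial interpolation in several variables. \emph{J. Algebraic Geom.}, 4:201--222, 1995.

\bibitem[Bal05]{Bal} E.~Ballico. On the weak non-defectivity of Veronese embeddings of projective spaces. \emph{Cent. Eur. J. Math.}, 3:183--187, 2005.

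\bibitem[BG22]{BG} V.~Beorchia and F.~Galuppi. Generic identifiability of pairs of ternary forms. \emph{Collect. Math.}, 2022. doi:10.1007/s13348-022-00363-8, arXiv:2106.13698.

\bibitem[CC02]{CC} L.~Chiantini and C.~Ciliberto. Weakly defective varieties. \emph{Trans. Amer. Math. Soc.}, 354:151--178, 2002.

\bibitem[CM20]{CM} A.~Casarotti and M.~Mella. Tangential weak defectiveness and generic identifiability. arXiv:2009.00968, 2020.

\bibitem[CR06]{CR} C.~Ciliberto and F.~Russo. Varieties with minimal secant degree and linear systems of maximal dimension on surfaces. \emph{Adv. Math.}, 200:1--50, 2006.

\bibitem[EH87]{EH} D.~Eisenbud and J.~Harris. On varieties of minimal degree (a centennial account). \emph{Proc. Sympos. Pure Math.}, 46(1):3--13, 1987.

\bibitem[Fon04]{Fon} C.~Fontanari. On Waring's problem for partially symmetric tensors. arXiv:math/0407384, 2004.

\bibitem[GM19]{GM} F.~Galuppi and M.~Mella. Identifiability of homogeneous polynomials and Cremona transformations. \emph{J. Reine Angew. Math.}, 757:279--308, 2019.

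\bibitem[Kol96]{Kol} J.~Koll\'ar. \emph{Rational curves on algebraic varieties}. Springer, Berlin, 1996.

\bibitem[Mel06]{Mel} M.~Mella. Singularities of linear systems and the Waring problem. \emph{Trans. Amer. Math. Soc.}, 358:5523--5538, 2006.

\bibitem[Rob89]{Rob} R.~A. Roberts. Note on the plane cubic and a conic. \emph{Proc. London Math. Soc.}, 21, 1889.

\end{thebibliography}
\end{document}
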